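\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\P}{\mathbb P}
\newcommand{\RZ}{\overline{RZ}}
\newcommand{\RT}{\overline{RT}}

\title{A pencil of hypersurfaces and the suspension theorem for totally real cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Teh's suspension theorem for totally real
cycles. We use one pencil of hypersurfaces to deform all cycles of
bounded degree to cones while the cones stay fixed. We use Bertini's
theorem to show that this deformation preserves the closure of the
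group of totally real cycles, for every real pencil of the kind
considered. No Chow form has to be computed and no real roots have to
be counted.
\end{abstract}

\section{Introduction}
A complex projective variety defined by real equations may have few
real points or none. Those whose real points are Zariski dense are the
complexifications of real algebraic sets, and we call them totally
real. This property is easily lost. A limit of totally real varieties
need not have it, and neither need a real hypersurface section of a
totally real variety. Limits and hypersurface sections are the basic
tools in the homotopy theory of algebraic cycles, so that theory does
not pass directly to totally real cycles.

The theory begins with Lawson's theorem \cite{L} that taking cones is a
homotopy equivalence from the $r$-cycles on a projective variety to the
$(r+1)$-cycles on its cone. The proof has two steps. The
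\emph{magic fans} move cycles into general position with respect to a
hyperplane, and the \emph{holomorphic taffy} stretches cycles in
general position into cones. Friedlander \cite{F} made both steps
algebraic, and Lam extended the theorem to cycles invariant under
conjugation (see \cite[Theorem 3.2]{LLM}).

For a real algebraic set $X\subset\RP^n$, Teh \cite{T} introduced two
enlargements of the groups of totally real cycles and proved that
$$\Sigma: SZ_r(X)\longrightarrow \RZ_{r+1}(\Sigma X)$$
is a weak homotopy equivalence. His proof, the only one we know, keeps
the two steps. The taffy is analysed through Chow forms. The fans are
built from hypersurfaces that meet every real line through a given
point in distinct real points, and a study of Sturm sequences shows
that these hypersurfaces form an open set.

In this paper we prove the same theorem, for all $X$ and $r$, from two
observations. The first is that the pencil
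$(1-t)(y-z)^d+tf(y,x)$ does both steps at once. Its last member is a
cone, so the resulting homotopy ends in cones, and general position is
needed only at $t=1$. The second is that the hypersurfaces need not
have any real points. We multiply a real form by a linear form that is
transversal at one real point, apply Bertini's theorem to the product,
and subtract the hyperplane section again.

Several ingredients are borrowed. The operation of taking a cone,
cutting it and projecting it back, the dimension count for
hypersurfaces of large degree, and the subtraction of degree $d$ from
degree $d+1$ come from \cite{L} and \cite{F}. For the use of families
of divisors to move all cycles of bounded degree together, see \cite{F}
and \cite{FL}. Lemma \ref{bertini} is a familiar real form of Bertini's
theorem; a version appears in \cite[\S3]{OSZ}. We use no result of
\cite{T} and no earlier suspension theorem.

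\section{Complexification}
We first recall the spaces of \cite{T}. Subvarieties are complex and
irreducible. Limits are taken in the classical topology.

\begin{definition}
A subvariety of $\P^N$ is \emph{totally real} if its real points are
Zariski dense in it. For a real algebraic set $X\subset\RP^n$, the
\emph{complexification} $X_\C$ is the Zariski closure of $X$ in $\P^n$.
\end{definition}

Complexification identifies the irreducible real algebraic subsets of
$X$ with the totally real subvarieties of $X_\C$, and it preserves
dimension \cite{W}. The irreducible components of $X_\C$ are totally
real. A totally real subvariety is defined by real equations, and its
nonsingular real points are Zariski dense in it.

For a projective algebraic set $Y$, let $\mathscr C_{p,d}(Y)$ be the
Chow variety of effective $p$-cycles of degree $d$, let
$\mathscr C_p(Y)=\coprod_d\mathscr C_{p,d}(Y)$, and let $Z_p(Y)$ be the
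group of all $p$-cycles. Let $K_{p,e}(Y)\subset Z_p(Y)$ be the image of
the compact space
$$\coprod_{d_1+d_2\le e}\mathscr C_{p,d_1}(Y)\times\mathscr C_{p,d_2}(Y)$$
under $(a,b)\mapsto a-b$, with the quotient topology. A subset of
$Z_p(Y)$ is closed when it meets every $K_{p,e}(Y)$ in a closed set.

We write the points of $\P^{n+1}$ as $(y:x)$, where
$x=(x_0,\dots,x_n)$, and identify $\P^n$ with $\{y=0\}$. The
\emph{suspension} $\Sigma Y$ of $Y\subset\P^n$ is the cone over $Y$
with vertex $(1:0)$. It extends linearly to cycles, and we call a cycle
$\Sigma a$ a \emph{cone}. The suspension of a totally real subvariety
is totally real, and $(\Sigma X)_\C=\Sigma X_\C$. A form $F$
\emph{meets a cycle $c$ properly} if it vanishes identically on no
component of $c$. In that case $c\bullet F$ denotes the intersection
of $c$ with the divisor of $F$.

We use three standard facts.
\begin{enumerate}
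\item[(A)] $Z_p(Y)$ is a Hausdorff topological group, and each compact
subset lies in some $K_{p,e}(Y)$. See \cite{LF} and \cite[\S2]{T1}.

\item[(B)] The following operations on effective cycles in projective
space are additive and are continuous on Chow varieties: suspension;
$(c,F)\mapsto c\bullet F$, on the pairs that meet properly; and
push-forward by a linear projection, on the cycles that miss its
center. The first and third preserve degree, and the second multiplies
it by $\deg F$. We have $c\bullet(FG)=c\bullet F+c\bullet G$, and
$\Sigma c\bullet F=\Sigma(c\bullet F)$ if $F$ does not involve the new
coordinate. See \cite{L}, \cite[\S\S2--3]{F} and
\cite[Chapters 1--2]{Fu}.

\item[(C)] (Bertini, \cite[Th\'eor\`eme 6.3]{J}.) If $V\subset\P^N$ is
a subvariety of dimension at least $2$ and $d\ge1$, then $V\bullet F$
is a subvariety with multiplicity one for all $F$ in a nonempty Zariski
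open set of forms of degree $d$.
\end{enumerate}

The homomorphism $\Sigma:Z_r(X_\C)\to Z_{r+1}(\Sigma X_\C)$ is a
closed embedding. Indeed it is injective and continuous, and the
preimage of $K_{r+1,e}(\Sigma X_\C)$ is the compact set
$K_{r,e}(X_\C)$.

\begin{definition}
Let $RZ_p(X)\subset Z_p(X_\C)$ be the subgroup generated by the totally
real subvarieties, and let $\RZ_p(X)$ be its closure. Let
$T_{r+1}\subset Z_{r+1}(\Sigma X_\C)$ be the subgroup of cycles with no
component in $\P^n$. Put $RT_{r+1}=T_{r+1}\cap RZ_{r+1}(\Sigma X)$, and
let $\RT_{r+1}$ be its closure in $T_{r+1}$. Finally let
$$S\mathscr C_r(X)=\{c\bullet\P^n \mid c\in\RT_{r+1}\text{ is effective}\},$$
and let $SZ_r(X)\subset Z_r(X_\C)$ be the group generated by this
monoid. All these groups carry the subspace topology.
\end{definition}

From now on $X\subset\RP^n$ and $r\ge0$ are fixed, and we abbreviate
$$Z=Z_{r+1}(\Sigma X_\C),\qquad K_e=K_{r+1,e}(\Sigma X_\C),\qquad
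\RZ=\RZ_{r+1}(\Sigma X).$$

\section{Transversal sections}

\begin{lemma}\label{bertini}
Let $V$ be a totally real subvariety of dimension $m$ and let $k<m$.
Suppose that real forms $F_1,\dots,F_k$ cut $V$ in dimension $m-k$, and
that they vanish at a nonsingular real point $q$ of $V$ with
independent differentials on $T_qV$. Then there are real forms $F_i'$
arbitrarily close to $F_i$ such that
$V'=V\bullet F_1'\bullet\dots\bullet F_k'$ is a totally real
subvariety. In particular $V\bullet F_1\bullet\dots\bullet F_k$ is a
limit of totally real subvarieties of $V$.
\end{lemma}

\begin{proof}
The real points of a nonempty Zariski open set of forms are dense among
the real forms. So by (C) we can choose real forms $F_1',\dots,F_k'$ in
turn, as close to the $F_i$ as we like, such that $V'$ is a subvariety
of dimension $m-k$ with multiplicity one. By the implicit function
theorem on the real locus of $V$, the $F_i'$ vanish with independent
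differentials at a real point $q'$ of $V$ near $q$. Around $q'$ the
variety $V'$ then has holomorphic coordinates in which its real points
are $\R^{m-k}\subset\C^{m-k}$. A form vanishing on these points
vanishes near $q'$ on $V'$, hence on all of $V'$. Thus $V'$ is totally
real. The last assertion follows from (B).
\end{proof}

The next lemma will let us write cycles as differences of effective
ones without leaving $\RZ$.

\begin{lemma}\label{dominate}
Every $r$-dimensional subvariety $W\subset X_\C$ is a component of an
effective $r$-cycle $b$ on $X_\C$ with $\Sigma b\in\RZ$.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible component of $X_\C$ containing $W$, and put
$k=\dim Y-r$. If $k=0$, take $b=Y$. Otherwise choose a nonsingular real
point $q$ of $Y$ outside $W$. Let $\Lambda$ be the space of real forms
of degree $2\deg W+1$ that vanish on $W$ and at $q$. It contains the
products $G\bar GL$, where $G$ is a complex form of degree $\deg W$
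vanishing on $W$ and $L$ is a real linear form vanishing at $q$. Such
forms $G$ cut out $W$ as a set. Hence the common zero set of $\Lambda$
is $W\cup\overline W\cup\{q\}$, which has dimension $r$, and the
differentials of the members of $\Lambda$ span $T_q^*Y$.

We can therefore choose $F_1,\dots,F_k\in\Lambda$ in turn, each outside
finitely many proper subspaces, so that they cut $Y$ in dimension $r$
and have independent differentials on $T_qY$. Then $W$ is a component
of $b=Y\bullet F_1\bullet\dots\bullet F_k$. Lemma \ref{bertini},
applied to $\Sigma Y$ at $(0:q)$, shows that
$\Sigma b=\Sigma Y\bullet F_1\bullet\dots\bullet F_k$ lies in $\RZ$.
\end{proof}

\section{The pencil}
We write the points of $\P^{n+2}$ as $(z:y:x)$. For a cycle $c$ on
$\P^{n+1}$, the cone $\Sigma c$ has vertex $v=(1:0:0)$. Let
$$\pi:\P^{n+2}-\{o\}\longrightarrow\P^{n+1},\qquad \pi(z:y:x)=(z:x),$$
be the projection with center $o=(0:1:0)$.

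\begin{definition}
A real form $f(y,x)$ of degree $d\ge1$ is \emph{monic} if $f(1,0)=1$.
For such $f$, for $t\in[0,1]$ and for $c\in Z$, put
$$F_t=(1-t)(y-z)^d+t\,f(y,x),\qquad
\Psi^f_t(c)=\pi_*(\Sigma c\bullet F_t).$$
When $t=1$ we require that $f$ meet $c$ properly.
\end{definition}

This is well defined. For $t<1$ we have $F_t(v)\ne0$, while every
component of $\Sigma c$ contains $v$, so the intersection is proper.
For $t=1$ it is proper by assumption. Since $F_t(o)=1$, the
intersection misses $o$. Since the construction does not change $x$,
the cycle $\Psi^f_t(c)$ lies on $\Sigma X_\C$.

By (B), $\Psi^f_t(c)$ is additive in $c$, and on effective cycles it is
continuous in $(c,t)$ wherever it is defined. In particular
$\Psi^f_t$ is a continuous endomorphism of $Z$ for $t<1$, and
$\Psi^f_1(c)=\lim_{t\to1}\Psi^f_t(c)$ if $f$ meets $c$ properly.

\begin{proposition}\label{pencil}
Let $f$ be monic of degree $d$. Wherever $\Psi^f_t$ is defined, it has
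the following properties.
\begin{enumerate}
\item $\Psi^f_0(c)=d\cdot c$.
\item $\Psi^f_1(c)$ is a cone, and $\Psi^y_1(c)=\Sigma(c\bullet\P^n)$.
\item If $c$ is a cone, then $\Psi^f_t(c)=d\cdot c$ for all
$t\in[0,1]$.
\item If $c\in\RZ$, then $\Psi^f_t(c)\in\RZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The divisor of $F_0$ is $d$ times the hyperplane $\{y=z\}$. This
hyperplane cuts $\Sigma c$ in a copy of $c$, which $\pi$ maps back to
$c$.

2. The cycle $\Sigma c\bullet F_1=\Sigma(c\bullet f)$ is a cone with
vertex $v$, and the linear map $\pi$ takes it to a cone with vertex
$\pi(v)=(1:0)$. If $f=y$, then $\pi$ is an isomorphism on the
hyperplane $\{f=0\}$, which gives the formula.

3. We may assume $c=\Sigma W$ for a subvariety $W$. As $x$ is not
changed, $\Psi^f_t(c)$ is supported on $\Sigma W$, so it is a multiple
of $c$. Its degree is $d\deg c$.

4. First let $t<1$ and let $c=V$ be a totally real subvariety. Then
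$\Sigma V$ is totally real of dimension $r+2\ge2$. Choose a nonsingular
real point $q\ne o$ of $\Sigma V$ with $F_t(q)\ne0$. Choose a real
linear form $L$ such that $L(q)=0$, $L(o)\ne0$, and $dL$ is nonzero on
$T_q\Sigma V$. Each of the forms $G=L$ and $G=LF_t$ satisfies the
hypotheses of Lemma \ref{bertini} at $q$, and $G(o)\ne0$. So
$\Sigma V\bullet G$ is a limit of totally real subvarieties
$\Sigma V\bullet G'$ that miss $o$. Their images under the real map
$\pi$ are totally real, so $\pi_*(\Sigma V\bullet G)\in\RZ$. Therefore
$$\Psi^f_t(V)=\pi_*(\Sigma V\bullet LF_t)-\pi_*(\Sigma V\bullet L)\in\RZ.$$
Thus the continuous endomorphism $\Psi^f_t$ maps $RZ_{r+1}(\Sigma X)$
into $\RZ$, and so it maps $\RZ$ into itself. The case $t=1$ follows by
letting $t\to1$.
\end{proof}

\begin{lemma}\label{general}
Fix $e\ge1$. For every sufficiently large $d$, a dense set of monic
forms of degree $d$ meet all cycles in $K_e$ properly.
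\end{lemma}

\begin{proof}
Let $C=\coprod_{1\le j\le e}\mathscr C_{r+1,j}(\P^{n+1})$, let
$d\ge\max(1,\dim C)$, and let $S$ be the space of complex forms of
degree $d$. The pairs $(c,f)\in C\times S$ such that $f$ vanishes on
the support of $c$ form a constructible set $I$. The support of $c$ is
infinite, and any $d+1$ distinct points impose independent conditions
on $S$. Hence
$$\dim I\le\dim C+\dim S-(d+1)<\dim S.$$
So the image of $I$ lies in a proper algebraic subset of $S$. The real
forms outside this subset with $f(1,0)\neq0$ are dense among the real
forms, and we rescale them to be monic.
\end{proof}

\section{The suspension theorem}

\begin{proposition}\label{identify}
Let $A=\{a\in Z_r(X_\C)\mid\Sigma a\in\RZ\}$. Then $S\mathscr C_r(X)$
is the set of effective cycles in $A$, and $SZ_r(X)=A$.
\end{proposition}

\begin{proof}
A totally real subvariety of $\Sigma X_\C$ that lies in $\P^n$ is the
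limit, as $\epsilon\to0$, of its images under the real automorphisms
$(y:x)\mapsto(y+\epsilon x_i:x)$, where $x_i$ is a coordinate that does
not vanish on it. These images lie in $RT_{r+1}$. So $RT_{r+1}$ is
dense in $\RZ$, and $\RT_{r+1}=T_{r+1}\cap\RZ$.

If $c\in\RT_{r+1}$ is effective, then
$\Sigma(c\bullet\P^n)=\Psi^y_1(c)\in\RZ$ by Proposition \ref{pencil}.
Conversely, if $a\in A$ is effective, then
$\Sigma a\in T_{r+1}\cap\RZ=\RT_{r+1}$ and $a=\Sigma a\bullet\P^n$.
This proves the first claim. For any $a\in A$, a sum of cycles given by
Lemma \ref{dominate} is an effective $b\in A$ with $a+b$ effective.
Then $a=(a+b)-b\in SZ_r(X)$.
\end{proof}

\begin{theorem}[Teh]\label{main}
For every real algebraic set $X\subset\RP^n$ and every $r\ge0$, the
suspension $\Sigma:SZ_r(X)\to\RZ_{r+1}(\Sigma X)$ is a weak homotopy
equivalence.
\end{theorem}

\begin{proof}
By Proposition \ref{identify}, the embedding $\Sigma$ identifies
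$SZ_r(X)$ with the subspace $\Sigma A$ of all cones in $\RZ$. It is
therefore enough to show that every map
$$\varphi:(D^m,S^{m-1})\longrightarrow(\RZ,\Sigma A),\qquad m\ge0,$$
is homotopic relative to $S^{m-1}$ to a map into $\Sigma A$.

By (A) the image of $\varphi$ lies in some $K_e$. By Lemma
\ref{general} there are monic forms $f$ and $g$, of degrees $d+1$ and
$d$, that meet all cycles in $K_e$ properly. Put
$$h_t=\Psi^f_t-\Psi^g_t:K_e\longrightarrow Z,\qquad t\in[0,1].$$
The space $K_e\times[0,1]$ is a quotient of the compact space of
triples $(a,b,t)$ with $a,b$ effective and $\deg a+\deg b\le e$. So $h$
is continuous in both variables by (B). By Proposition \ref{pencil},
$h_0$ is the inclusion, $h_1$ takes values in the cones, every $h_t$
fixes the cones, and every $h_t$ maps $K_e\cap\RZ$ into $\RZ$. Thus
$h_t\circ\varphi$ is the required homotopy.
\end{proof}

\begin{example}
Take $X=\RP^n$ and $r=0$. The cone over a real point is totally real.
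The cone over a pair of conjugate points has an equation $u^2+w^2=0$ in
a real plane with coordinates $(y:u:w)$, so it is the limit of the
totally real conics $u^2+w^2=\epsilon^2y^2$. By Proposition
\ref{identify}, $SZ_0(\RP^n)$ is the group of all $0$-cycles on $\P^n$
that are invariant under conjugation. Hence $\RZ_1(\RP^{n+1})$ has the
weak homotopy type of this group, which is computed in
\cite[Theorem 3.3]{LLM}. This recovers the example of \cite{T}.
\end{example}

\begin{remark}
The groups $SZ_r(X)$ and $T_{r+1}$ are group completions of monoids, so
one could give them quotient topologies in place of subspace
topologies. We check that this would not change Theorem \ref{main}.

1. By Proposition \ref{identify}, $S\mathscr C_r(X)$ is closed in
$\mathscr C_r(X_\C)$. The degree of $b$ in Lemma \ref{dominate} is
bounded in terms of $X$ and $\deg W$. So each
$SZ_r(X)\cap K_{r,e}(X_\C)$ is the image of a compact subset of
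$S\mathscr C_r(X)\times S\mathscr C_r(X)$. A set that is closed in the
quotient topology thus meets each $K_{r,e}(X_\C)$ in a compact set, and
the two topologies on $SZ_r(X)$ agree.

2. The effective cycles in $T_{r+1}$ form an open submonoid
$\mathcal T^+$ of $\mathscr C_{r+1}(\Sigma X_\C)$. Let the subgroup
$N\subset\RT_{r+1}$ be the closure of $RT_{r+1}$ in the quotient
topology from $\mathcal T^+\times\mathcal T^+$. The proof of
Proposition \ref{identify} works with $N$ in place of $\RT_{r+1}$ if
every cone in $\RZ$ lies in $N$. Let $B$ be the set of $c\in Z$ such
that $\Psi^f_1(c)\in N$ for all monic $f$ meeting $c$ properly. Since
$\Psi^y_1$ fixes cones and $RT_{r+1}$ is dense in $\RZ$, it suffices to
show that $B$ contains $RT_{r+1}$ and is closed in $Z$.

Let $V\in RT_{r+1}$ be a subvariety on which $f$ does not vanish. Then
$\Psi^f_1(V)+V=\pi_*(\Sigma V\bullet(y-z)f)$ lies in $\mathcal T^+$. It
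is a limit of effective totally real cycles by Lemma \ref{bertini},
applied at a general real point of $\Sigma V\cap\{y=z\}$. Hence
$RT_{r+1}\subset B$. Next let $c_j\to c$ in $K_e$ with $c_j\in B$. The
map $\Sigma:Z_r(X_\C)\to T_{r+1}$ is also continuous for the quotient
topology, so $\Psi^g_1(c)=\lim\Psi^g_1(c_j)\in N$ for every $g$ as in
Lemma \ref{general}. If $f$ meets $c$ properly, then $fg$ is a limit of
such forms, and $\Psi^f_1(c)=\Psi^{fg}_1(c)-\Psi^g_1(c)\in N$. So
$c\in B$.
\end{remark}

\end{document}
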